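\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\a{\alpha}
\def\b{\beta}
\def\BB{\mathcal{B}}
\def\II{\mathcal{I}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Vir{\mathrm{Vir}}
\def\Hom{\mathrm{Hom}}
\def\pf{\noindent{\it Proof.~}}
\def\qed{\hfill$\Box$\medskip}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}

\begin{center}
{\Large\bf A short proof of the classification of quasifinite modules over a Lie algebra related to Block type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
Su, Xia and Xu extended Mathieu's theorem from the Virasoro algebra to a Lie algebra $\BB$ related to Block type: apart from highest and lowest weight modules, its only irreducible quasifinite modules are those of the intermediate series. We reduce this result to Mathieu's theorem by linear algebra alone. The main step is that differentiation raises the order of a pole. It shows that a graded $\BB$-module whose homogeneous subspaces have dimension at most $N$ is annihilated by all basis elements $L_{\a,i}$ with $i\ge N^2$.}

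\section{Introduction}

Lie algebras of Block type go back to \cite{B}, and their quasifinite modules have been studied in \cite{S,WT,SXX1,SXX2,CGZ}, among other places. This paper concerns the complex Lie algebra $\BB$ with basis $\{L_{\a,i},C\mid \a,i\in\Z,\ i\ge0\}$, where $C$ is central and
\begin{equation}\label{bracket}
[L_{\a,i},L_{\b,j}]=\big((i+1)\b-(j+1)\a\big)L_{\a+\b,i+j}
+\delta_{\a+\b,0}\,\delta_{i+j,0}\frac{\a^3-\a}{6}C.
\end{equation}
The elements $L_\a=L_{\a,0}$ and $C$ span a copy $\Vir$ of the Virasoro algebra. The subspaces
\[
\II_m={\rm span}\{L_{\a,i}\mid \a\in\Z,\ i\ge m\},\qquad m\ge1,
\]
are ideals, and $\BB=\Vir\ltimes\II_1$.

Wang and Tan \cite{WT} showed that an irreducible quasifinite $\BB$-module with no highest or lowest weight is uniformly bounded. Su, Xia and Xu \cite[Theorem 1.1]{SXX2} settled the uniformly bounded case, and so obtained the following analogue of Mathieu's theorem \cite{M}.

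\begin{theo}\label{main}
Let $V$ be an irreducible quasifinite $\BB$-module. Then $V$ is a highest weight module, a lowest weight module or a module of the intermediate series.
\end{theo}

We give a short proof of the whole theorem, including the part due to Wang and Tan. The next result (\cite[Theorem 4.8]{WT}, \cite[Corollary 1.2]{SXX2}) is a special case of one of its steps.

\begin{coro}\label{cor}
The ideal $\II_1$ annihilates every $\BB$-module of the intermediate series, irreducible or not.
\end{coro}

The proof in \cite{SXX2} starts from \cite{WT} and from the results of Martin and Piard on weight multiplicities. It triangularizes the action of $\Vir$ along a composition series, inserts the explicit formulas for the composition factors, and examines a determinant depending on several parameters. The weight zero needs a further argument. Chen, Guo and Zhao \cite{CGZ} extended the theorem to the family $\BB(q)$ of \cite{SXX1}, by a method which they describe as conceptual rather than computational. (Only the abstract of \cite{CGZ} was available to us, so we make no comparison with its individual steps.) Several extensions of $\Vir$ have since been treated by means of the $A$-cover or the $\Omega$-operators of Billig and Futorny \cite{BF}; see \cite{CLW,DCL}.

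The proof below needs no composition series, multiplicity theorem, explicit module formulas or covers, and it has no exceptional weights. Its only outside input is Mathieu's theorem, applied once, after $\II_1$ has been shown to act by zero. Since $\BB/\II_1\cong\Vir$, that theorem is a special case of Theorem \ref{main}, and any proof must quote or reprove it.

Several ideas are borrowed. The plan of Section 3, to show that some $\II_m$ acts by zero and then that the last surviving ideal acts nilpotently, is that of \cite{SXX2}. Lemma \ref{smooth} is known (see \cite[Lemma 4.1]{DCL}), and our direct proof uses a commutator like the one in \cite[Lemma 3.2]{CCLS}. Lemma \ref{bounded} follows the standard kernel argument, as in \cite[Section 2]{SXX1} and \cite[Lemma 4.2]{DCL}. Generating series have been used to express quasifiniteness since \cite{KR}, and \cite[Lemma 2.3]{CCLS} obtains recurrences of bounded order for differential operators by commuting with an element of degree zero, as we do. Identity \eqref{leibniz} is the device behind the Kleinecke--Shirokov theorem \cite{K}. What we add is the comparison of pole orders in Lemma \ref{poles} and the twofold use of \eqref{leibniz} in Lemma \ref{nilp}.

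\section{Preliminaries}

We use Mathieu's theorem in the following form.

\begin{theo}[{\cite[Theorem 1]{M}}]\label{mathieu}
Let $V$ be an irreducible $\Vir$-module on which $L_0$ is diagonalizable with finite dimensional eigenspaces. If $V$ is neither a highest nor a lowest weight module, then these eigenspaces have dimension at most $1$.
\end{theo}

Grade $\BB=\bigoplus_{\a\in\Z}\BB_\a$ by $\deg L_{\a,i}=\a$ and $\deg C=0$. The subalgebra $\BB_0$ is commutative.

\begin{defi}\rm
Let $V=\bigoplus_{k\in\Z}V_k$ be a graded $\BB$-module, so that $\BB_\a V_k\subset V_{\a+k}$. We call $V$
\begin{itemize}\itemsep0pt
\item {\it quasifinite} if every $V_k$ is finite dimensional;
\item {\it uniformly bounded} if $\sup_k\dim V_k<\infty$;
\item a {\it module of the intermediate series} if $\sup_k\dim V_k\le1$;
\item a {\it highest} (resp.\ {\it lowest}) {\it weight module} if it is generated by a homogeneous common eigenvector of $\BB_0$ which is killed by all $\BB_\a$ with $\a>0$ (resp.\ $\a<0$).
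\end{itemize}
\end{defi}

As usual, gradings are considered up to a shift. Let $V\ne0$ be quasifinite with no nonzero proper graded submodule. The operator which equals $L_0-k$ on $V_k$ commutes with $\BB$, and so does $C$. Each of the two has an eigenvector in any nonzero $V_k$, and their eigenspaces are graded submodules. Hence there are $a,c\in\C$ such that
\begin{equation}\label{scalars}
L_0|_{V_k}=a+k,\qquad C|_{V_k}=c\qquad\mbox{for all }k\in\Z.
\end{equation}
In particular every submodule is graded, so the graded and ungraded meanings of ``irreducible'' agree.

\begin{lemm}\label{smooth}
Let $V$ be a quasifinite module satisfying \eqref{scalars}. If each $v\in V$ is killed by $L_\a$ for all $\a\gg0$, then $V_k=0$ for all $k\gg0$.
\end{lemm}

\pf Since $\dim V_0<\infty$, there is $n\ge1$ with $L_\a V_0=0$ for all $\a\ge n$. Let $k\ge n$ and $v\in V_k$. As $L_{-k}v\in V_0$, we have
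\[
(\a+2k)L_\a v=[L_{-k},L_{\a+k}]v=L_{-k}L_{\a+k}v\qquad\mbox{for all }\a\ge1.
\]
Descending induction on $\a$ gives $L_\a v=0$ for all $\a\ge1$. Thus $L_k$ kills both $v$ and $L_{-k}v$, and
\[
0=[L_{-k},L_k]v=\Big(2k(a+k)-\frac{k^3-k}{6}\,c\Big)v.
\]
The scalar is a polynomial in $k$ in which $k^2$ has coefficient $2$, so it is nonzero for $k\gg0$.\qed

\begin{lemm}\label{bounded}
An irreducible quasifinite $\BB$-module $V$ which is not uniformly bounded is a highest or lowest weight module.
\end{lemm}

\pf The automorphism $L_{\a,i}\mapsto-L_{-\a,i}$, $C\mapsto-C$ reverses the grading of $\BB$. So we may assume that $\dim V_{-n}$ is unbounded for $n\ge1$. Choose $n\ge1$ with $\dim V_{-n}>2\dim V_0+\dim V_1$. Then some nonzero $v\in V_{-n}$ is killed by $L_n$, $L_{n,1}$ and $L_{n+1}$.

Repeated brackets of $L_n$ and $L_{n+1}$ give nonzero multiples of $L_{pn+q(n+1)}$ for all $p,q\ge1$, so $L_\a v=0$ for $\a>n(n+1)$. From $[L_{n,1},L_{\a,j}]=(2\a-(j+1)n)L_{\a+n,j+1}$ we obtain, by induction on $j$,
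\begin{equation}\label{killed}
\mbox{for each $j\ge0$ there is $\a_j$ such that $L_{\a,j}v=0$ for all $\a\ge\a_j$.}
\end{equation}
By \eqref{bracket}, the vectors with property \eqref{killed} form a submodule, which must be $V$. By Lemma \ref{smooth} there is a largest $k$ with $V_k\ne0$. A common eigenvector of $\BB_0$ in $V_k$ generates $V$ and is killed by all $\BB_\a$ with $\a>0$.\qed

\section{Proof of the main theorem}

In the next two lemmas, $V$ is a graded $\BB$-module with $\dim V_k\le N$ for all $k$, where $N\ge1$. Put $d=N^2$. Elements of $\BB$ are regarded as operators on $V$. Each space $H=\Hom(V_k,V_l)$ has dimension at most $d$. Hence, for a linear map $T:H\to H$ and $X\in H$,
\begin{equation}\label{index}
T^nX=0\ \mbox{ for some $n$}\quad\Longrightarrow\quad T^dX=0.
\end{equation}

\begin{lemm}\label{poles}
We have $\II_dV=0$.
\end{lemm}

\pf For $\a\ne0$ and $j\ge0$, \eqref{bracket} gives
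\begin{equation}\label{two}
[L_{0,1},L_{\a,j}]=2\a L_{\a,j+1},\qquad
[L_{-\a},L_{2\a,j}]=(j+3)\a L_{\a,j}.
\end{equation}
For $\a\ne0$ and $k\in\Z$, let $T$ be the operator $X\mapsto\frac1{2\a}(L_{0,1}X-XL_{0,1})$ on $\Hom(V_k,V_{k+\a})$. The first relation says that $L_{\a,j}|_{V_k}=T^j(L_\a|_{V_k})$. Therefore
\[
F_{\a,k}(z):=\sum_{j\ge0}z^{j+3}L_{\a,j}|_{V_k}=z^3(1-zT)^{-1}(L_\a|_{V_k}).
\]
By Cramer's rule this is a matrix of rational functions with common denominator $\det(1-zT)$. So its poles in $\C$ are nonzero and have order at most $d$, where the order of a pole of a matrix is the largest order among its entries. The second relation in \eqref{two} says that
\begin{equation}\label{ode}
\a z\,F'_{\a,k}(z)=L_{-\a}\,F_{2\a,k}(z)-F_{2\a,k-\a}(z)\,L_{-\a}|_{V_k}.
\end{equation}

Suppose that one of these functions has a pole in $\C$. As the orders are bounded by $d$, we can choose $\a\ne0$, $k$ and a pole $\lambda$ of $F_{\a,k}$ whose order $r$ is largest among all such choices. At $\lambda$, the left side of \eqref{ode} has a pole of order $r+1$, while the right side has pole order at most $r$. This is impossible.

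Thus every $F_{\a,k}$ is a polynomial. By \eqref{index}, $L_{\a,j}V=0$ whenever $\a\ne0$ and $j\ge d$. The case $\a=0$ follows from $[L_{-1},L_{1,j}]=(j+2)L_{0,j}$.\qed

Taking $N=1$ proves Corollary \ref{cor}.

\begin{lemm}\label{nilp}
If $V$ is irreducible, then $\II_1V=0$.
\end{lemm}

\pf Suppose not. By Lemma \ref{poles} there is a largest $j\ge1$ with $\II_jV\ne0$. Write $W_\b$ for the operator $L_{\b,j}$ on $V$. These operators commute, since $\II_{2j}V=0$. As $\II_j$ is an ideal, irreducibility gives
\begin{equation}\label{onto}
V=\II_jV=\sum_{\b\in\Z}W_\b V.
\end{equation}
The derivation $D_\b=[W_\b,\,\cdot\,]$ of ${\rm End}\,V$ satisfies $D_\b L_\a=((j+1)\a-\b)W_{\a+\b}$ and $D_\b^2L_\a=0$. So the Leibniz rule gives
\begin{equation}\label{leibniz}
D_\b^{\,n}(L_{\a_1}\cdots L_{\a_n})
=n!\,\Big(\prod_{s=1}^n\big((j+1)\a_s-\b\big)\Big)\,W_{\a_1+\b}\cdots W_{\a_n+\b}.
\end{equation}

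First take $\b=0$, $n=d$ and all $\a_s=1$. We get $D_0^{\,d}(L_1^d)=d!\,(j+1)^dW_1^d$, and hence $D_0^{\,d+1}(L_1^d)=0$. Since $W_0$ has degree zero, $D_0$ acts on each $\Hom(V_k,V_{k+d})$. By \eqref{index}, $D_0^{\,d}(L_1^d)=0$, that is, $W_1^d=0$.

It follows that $D_1^{2d}=0$, because $D_1^{2d}X$ is a linear combination of the operators $W_1^sXW_1^{2d-s}$ with $0\le s\le2d$. Now take $\b=1$ and $n=2d$ in \eqref{leibniz}, with arbitrary $\a_s\in\Z$. No factor $(j+1)\a_s-1$ vanishes, since $j+1\ge2$. So every product of $2d$ of the operators $W_\b$ is zero. Applying \eqref{onto} $2d$ times gives $V=0$, a contradiction.\qed

\noindent{\it Proof of Theorem \ref{main}.~}Suppose that $V$ is neither a highest nor a lowest weight module. It is uniformly bounded by Lemma \ref{bounded}, so $\II_1V=0$ by Lemma \ref{nilp}. Hence $V$ is an irreducible module over $\BB/\II_1\cong\Vir$, again with no highest or lowest weight. By \eqref{scalars} and Theorem \ref{mathieu}, $\dim V_k\le1$ for all $k$.\qed

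\end{document}
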